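# Projective modules over multipullback quantum projective spaces of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheu classified the finitely generated projective modules over the quantum projective line $\mathbb P^1(\mathcal T)$. We classify them over $\mathbb P^n(\mathcal T)$ for every $n$ and in every rank, including rank zero. The invariants are a simplicial complex, a vector bundle on a torus for each of its facets, and an index in a quotient of the K-homology of explicit cubical complexes. The modules of rank $r\ge1$ are parametrised by $\mathbb Z^n\times[\mathbb T^n,U/U(r)]$, so cancellation holds in rank $r$ exactly when $n\le 2r$. We also determine the positive cone of $K_0$, and classify the modules of positive rank over the Heegaard quantum spheres and the tensor powers of the Toeplitz algebra.

## 1. Introduction

Let $\mathcal T$ be the Toeplitz algebra, with generating isometry $s$, ideal of compact operators $\mathbb K$, symbol map $\sigma:\mathcal T\to C(\mathbb T)$, and circle action $s\mapsto\lambda s$. Fix $n\ge1$ and put $N=\{0,\dots,n\}$. The Heegaard quantum sphere and the multipullback quantum projective space [HKZ, HNPSZ] are given by
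$$C(S^{2n+1}_H)=\mathcal T^{\otimes N}/\mathbb K^{\otimes N},\qquad A_n=C(\mathbb P^n(\mathcal T))=C(S_H^{2n+1})^{\mathbb T},$$
for the diagonal action.

For a unital C\*-algebra $D$, let $V(D)$ be the monoid of isomorphism classes of finitely generated projective modules, or equivalently of equivalence classes of projections in $D\otimes\mathbb K$. Applying $\sigma$ in every coordinate turns a module over one of these algebras into a vector bundle on a torus. The rank of this bundle is the *rank* of the module, and $V_r(D)$ denotes the set of classes of rank $r$.

### Known results

- Sheu [S1] determined $V(A_1)$. In that case cancellation holds in every positive rank.
- Hajac, Nest, Pask, Sims and Zieliński [HNPSZ] proved that $K_0(A_n)\cong\mathbb Z^{n+1}$ and $K_1(A_n)=0$.
- For general $n$, the strongest nonstable results I know are Sheu's [S2]. Over $\mathcal T^{\otimes(n+1)}$ and $C(S_H^{2n+1})$ he classified a family of standard modules and showed that modules of rank greater than $\lfloor n/2\rfloor+3$ are free. Over $A_n$ he identified the quantum line bundles and a large part of the positive cone. He left cancellation in low rank as an open question.
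- For $n=2$, explicit generators of $K_0$ and their positivity are studied in [FHMZ, DHMZ2].

To my knowledge, $V(A_n)$ has not been determined for any $n\geq2$.

### The invariants

A *complex* is a family $\Delta$ of nonempty subsets of $N$ that is closed under passing to nonempty subsets. Its maximal members are its *facets*, and $\Delta^\circ$ is the complex obtained by deleting them. For $\emptyset\ne S\subseteq N$, let $\langle S\rangle$ be the complex with single facet $S$, and put
$$\partial S=\langle S\rangle^\circ,\qquad \dim S=|S|-1,\qquad X_S=\mathbb T^S/\mathbb T,\qquad M_S=\Big\{m\in\mathbb Z^S:\sum m_i=0\Big\}.$$
The Chern character of the torus $X_S$ is an isomorphism $\operatorname{ch}:K^*(X_S)\to H^*(X_S;\mathbb Z)=\Lambda^*M_S$.

Identify $X_S$ with the slice $z_{\min S}=1$ of $\mathbb T^S$. Applying $\sigma$ in the coordinates in $S$ and restricting to this slice gives a surjection
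$$\pi_S:A_n\to C(X_S)\otimes\mathcal T^{\otimes S^c}.$$
The *support* of a projection $p$ is the complex $\{S:\pi_S(p)\neq0\}$. If $S$ is a facet of the support, then $\pi_S(p)$ takes values in the compact operators, so it defines a nonzero vector bundle $E_S(p)$ on $X_S$.

For $0\le k\le n$ define the finite cubical complex
$$Q_k(\Delta)=\big\{w\in[0,1]^N:\ \{i:w_i>0\}\in\Delta,\ \ \#\{i:w_i=1\}\ge k+1\big\}.$$
For $\Gamma\subseteq\Delta$ put
$$G_*(\Delta,\Gamma)=\bigoplus_{k=0}^nK_*\big(Q_k(\Delta),Q_k(\Gamma)\big),\qquad G_*(\Delta)=G_*(\Delta,\emptyset),$$
where $K_*$ of a space is $\mathbb Z/2$-graded complex K-homology. Lemma 4.1 gives $G_*(\Delta,\Delta^\circ)=\bigoplus_S\Lambda^*M_S$, summed over the facets. So there is a boundary map
$$\partial_\Delta:\bigoplus_S\Lambda^*M_S\to G_{*+1}(\Delta^\circ).$$
For a family of bundles $E=(E_S)$, let $\mathfrak a(E)\subseteq\bigoplus_SK^1(X_S)=\bigoplus_S\Lambda^{\rm odd}M_S$ be the subgroup of classes of automorphisms of $E$.

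### New results

**Theorem A (classification).** *Let $\Delta$ be a nonempty complex. Let $E=(E_S)$ be a family of nonzero vector bundles on the tori $X_S$, indexed by the facets of $\Delta$.*

1. *There is a projection $p$ over $A_n$ with support $\Delta$ and $E_S(p)\cong E_S$ for every facet $S$ if and only if $\partial_\Delta\operatorname{ch}E=0$ in $G_1(\Delta^\circ)$.*
2. *In that case the group $G_0(\Delta^\circ)/\partial_\Delta\mathfrak a(E)$ acts freely and transitively on the equivalence classes of such projections.*

The answer involves vector bundles on tori, which we treat as classical data. This cannot be avoided, because every nonzero bundle on every torus occurs (Remark 5.3). For $n\le3$ the answer becomes a list of integer parameters (Section 7).

**Theorem B (positive rank).** *For $r\ge1$ there are bijections, compatible with direct sums,*
$$V_r(A_n)\cong\mathbb Z^n\times[\mathbb T^n,U/U(r)],$$
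$$V_r(\mathcal T^{\otimes n})\cong[\mathbb T^n,U/U(r)],\qquad V_r(C(S_H^{2n+1}))\cong[\mathbb T^{n+1},U/U(r)].$$
*Here $U$ is the stable unitary group, and the factor $\mathbb Z^n$ records the $K_0$-class. The set $[\mathbb T^m,U/U(r)]$ is a point if $m\le2r$ and is infinite otherwise. For $r=1$ it is $\mathbb Z^{2^{m-1}-m}$.*

Thus a stable isomorphism class of rank $r\ge1$ over $A_n$ contains one module if $n\le2r$, and infinitely many if $n>2r$. In particular $A_3$ has infinitely many stably free modules of rank one.

Likewise, all modules of rank $r\geq 1$ over $C(S^{2n+1}_H)$ are free if and only if $2r\ge n+1$. The "if" part of this last statement can also be deduced from the connected stable rank estimates recalled in [S2]. Together these statements answer the low-rank cancellation question of [S2].

Put $f_S=\bigotimes_{i\in S}1\otimes\bigotimes_{i\notin S}(1-ss^*)\in A_n$. This projection has support $\langle S\rangle$, and $E_S(f_S)$ is the trivial line bundle.

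**Theorem C (positive cone).** *In the basis $[f_{\{0\}}],[f_{\{0,1\}}],\dots,[f_N]$ of $K_0(A_n)$, the classes of nonzero projections are exactly the nonzero vectors whose last nonzero coordinate is positive. In particular $K_0(A_n)$ is totally ordered.*

### Method

Section 2 shows that, for a suitable extension, K-theory is the only obstruction to lifting full projections and equivalences between them. The hypothesis is a variant of the pure largeness of Elliott and Kucerovsky [EK], and the argument follows Fredholm theory on Hilbert modules [Mi]. Section 3 verifies the hypothesis using a stability theorem of Ortega–Perera–Rørdam and Robert.

Section 4 computes the K-theory of the relevant ideals, with its boundary maps. It uses a zigzag of K-equivalences, in the spirit of [DHMZ1], and a K-homology version of the Ziegler–Živaljević formula for projective arrangements [ZZ]; compare also [Sc].

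## 2. A lifting theorem

Let $I$ be a separable stable C\*-algebra and $J$ an ideal. A bar denotes the image in $\bar I=I/J$, and $\partial$ denotes either boundary map in K-theory. Call $(I,J)$ *large* if $I$ and $J$ have approximate units of projections and the following holds:

**(L)** If $b\in I_+$ and $\bar b$ is full in $\bar I$, then $\overline{bJb}$ is stable and full in $J$.

We allow $J=0$. Largeness passes to $(I/J_0,J/J_0)$ for any ideal $J_0\subseteq J$, since positive elements lift and quotients of stable algebras are stable.

**Lemma 2.1.** *Let $(I,J)$ be large, let $b$ be as in (L), and let $h\in J_+$. Then $h=y^*y$ for some $y\in\overline{bJ}$. In particular, if $p\in I$ is a projection with $\bar p$ full, then every projection of $J$ is equivalent to a subprojection of $p$.*

*Proof.* The Hilbert $J$-module $\overline{bJ}$ is full and countably generated. Its algebra of compact operators $\overline{bJb}$ is stable, so the module is isomorphic to the direct sum of countably many copies of itself. Hence it is isomorphic to $\ell^2(J)$ [La, Proposition 7.4]. Let $y$ be the image of $h^{1/2}$ under an inner-product-preserving embedding $J\to\overline{bJ}$. ∎

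Let $p,q\in I$ be projections, and let $v\in\bar I$ satisfy $v^*v=\bar p$ and $vv^*=\bar q$. By excision [HR, §4.3], this relative cycle has an index $\delta(v;p,q)\in K_0(J)$. We use its standard properties:

- It is natural, and additive under composition and direct sum.
- Its image in $K_0(I)$ is $[p]-[q]$.
- If a partial isometry $w\in qIp$ lifts $v$, then $\delta(v;p,q)=[p-w^*w]-[q-ww^*]$.
- For a unitary $u\in\bar p\bar I\bar p$, we have $\delta(u;p,p)=\partial[u]$.

**Proposition 2.2.** *Let $(I,J)$ be large and let $e\in\bar I$ be a full projection.*

1. *There is a projection $p\in I$ with $\bar p\sim e$ if and only if $\partial[e]=0$.*
2. *In that case $K_0(J)$ acts transitively on the equivalence classes of such projections. Every stabiliser equals $\{\partial[u]:u\text{ a unitary in }e\bar Ie\}$. Acting by $a\in K_0(J)$ adds the image of $a$ to the class in $K_0(I)$.*

*Proof.* Because of the approximate units, $K_0$ of each of $I,J,\bar I$ is the Grothendieck group of its monoid of projections [Bl, §5.5].

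(1) Necessity is exactness. Suppose $\partial[e]=0$. Then $[e]=[\bar P]-[\bar P']$ for projections $P,P'\in I$. Every projection of $\bar I$ is subequivalent to the image of a projection of $I$. So, after adding the same projection to $P$ and $P'$, we may assume $e\oplus\bar P'\sim\bar P$. Choose $v\in\bar I$ with
$$v^*v=\bar P',\qquad vv^*\le\bar P,\qquad \bar P-vv^*\sim e,$$
and lift it to a contraction $x\in PIP'$.

The element $b=(\tfrac1{16}P-xx^*)_+$ has full image $\tfrac1{16}(\bar P-vv^*)$. Lemma 2.1 gives $y\in\overline{bJ}$ with $y^*y=P'-x^*x$. Then $y=PyP'$ and $\|y\|\le1$. The range of $y$ lies in the spectral subspace of $xx^*$ for $[0,\frac1{16}]$, so $\|x^*y\|\le\frac14$. Therefore
$$(x+y)^*(x+y)=P'+x^*y+y^*x\ge\tfrac12P'.$$
The polar part $W$ of $x+y$ thus belongs to $PIP'$, satisfies $W^*W=P'$, and lifts $v$. Take $p=P-WW^*$.

(2) We first show that if $\bar p$ is full and $\delta(v;p,q)=0$, then $p\sim q$.

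By (L) and Brown's theorem [Br], $pJp\cong J$, so $pJp$ has an approximate unit of projections. Lift $v$ to $x\in qIp$, and choose a projection $f\in pJp$ with
$$\|(p-f)(p-x^*x)(p-f)\|<1.$$
The polar part $w$ of $x(p-f)$ belongs to $I$ and lifts $v$. It satisfies $w^*w=p-f$ and $ww^*=q-g$ for a projection $g\in J$.

Since $\delta=0$, we have $[f]=[g]$ in $K_0(J)$. Hence $f\oplus h\sim g\oplus h$ for some projection $h\in J$. By Lemma 2.1 we may take $h\le p-f$. Then
$$p=(p-f-h)+(f+h)\ \sim\ w(p-f-h)w^*+(g+whw^*)=q.$$

Now define $a\cdot q$ to be the class of any $p$ for which $\delta(v;p,q)=a$ for some $v$. Such a $p$ exists: write $a=[g]-[f]$, arrange $f\le q$ by Lemma 2.1, and take $p=(q-f)\oplus g$. Its class is unique, by additivity of $\delta$ and the claim just proved. Additivity also shows that this defines an action.

The action is transitive because a $v$ exists whenever $\bar p\sim\bar q$. An element $a$ fixes the class of $q$ exactly when $a=\delta(u;q,q)=\partial[u]$ for some unitary $u\in\bar q\bar I\bar q$. The last assertion is the second listed property of $\delta$. ∎

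## 3. The ideals of $A_n$

We shall compare $\mathcal T$ with two other algebras, so we begin more generally. A *disc* is a separable unital type I C\*-algebra $B$ with a circle action and an equivariant surjection $\sigma:B\to C(\mathbb T)$, such that $\mathbb C\to B$ induces an isomorphism in K-theory. Put $B_0=\ker\sigma$. By the six-term sequence, $K_1(B_0)=0$ and $K_0(B_0)\cong\mathbb Z$ is generated by $\partial[z]$.

Let $A(B)=(B^{\otimes N}/B_0^{\otimes N})^{\mathbb T}$. Define $\pi_S:A(B)\to C(X_S)\otimes B^{\otimes S^c}$ as before, and set
$$I_\Delta(B)=\bigcap_{\emptyset\neq S\notin\Delta}\ker\pi_S .$$
Note that $\ker\pi_R\subseteq\ker\pi_S$ when $R\subseteq S$.

**Lemma 3.1.** *We have $I_\emptyset(B)=0$ and $I_{\langle N\rangle}(B)=A(B)$. Moreover:*

1. *If $S$ is a facet of $\Delta$, then $\pi_S$ identifies $I_\Delta(B)/I_{\Delta\setminus\{S\}}(B)$ with $C(X_S)\otimes B_0^{\otimes S^c}$. The quotient $I_\Delta(B)/I_{\Delta^\circ}(B)$ is the direct sum of these algebras over the facets.*
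2. *Let $i\in S$ with $i\ne\min S$, and put $R=S\setminus\{i\}$ and $\Gamma=\partial S\setminus\{R\}$. Then $\pi_R$ identifies $I_{\langle S\rangle}(B)/I_\Gamma(B)$ with $C(X_R)\otimes B\otimes B_0^{\otimes S^c}$. The quotient map onto $I_{\langle S\rangle}(B)/I_{\partial S}(B)$ becomes $\mathrm{id}\otimes\sigma\otimes\mathrm{id}$.*

*Proof.* We use three facts. Taking fixed points of a circle action is exact. Restriction to the slice is an isomorphism $(C(\mathbb T^S)\otimes D)^{\mathbb T}\cong C(X_S)\otimes D$ for any $\mathbb T$-algebra $D$. In a tensor power of the nuclear algebra $B$, the joint kernel of $\sigma$ in several coordinates is obtained by putting $B_0$ in those coordinates.

The third fact gives $I_\emptyset(B)=0$. If $S$ is a facet, then $\pi_{S\cup\{l\}}$ kills $I_\Delta(B)$ for every $l\notin S$. Hence $\pi_S(I_\Delta(B))\subseteq C(X_S)\otimes B_0^{\otimes S^c}$.

Conversely, the image of $(B^{\otimes S}\otimes B_0^{\otimes S^c})^{\mathbb T}$ lies in $I_{\langle S\rangle}(B)$. It maps onto $C(X_S)\otimes B_0^{\otimes S^c}$ and is killed by $\pi_{S'}$ for the other facets $S'$. The kernels are as stated by definition. This proves (1). The same two inclusions, applied to $\pi_R$ on $I_{\langle S\rangle}(B)$, prove (2). ∎

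Write $I_\Delta=I_\Delta(\mathcal T)$. We use the following result of Robert [Ro, Corollary 1], which builds on [OPR].

> A $\sigma$-unital C\*-algebra of finite nuclear dimension is stable if and only if it has no nonzero unital quotient and no nonzero bounded trace.

**Proposition 3.2.** *For every nonempty complex $\Delta$, the pair $(I,J)=(I_\Delta\otimes\mathbb K,\ I_{\Delta^\circ}\otimes\mathbb K)$ is large.*

*Proof.* By Lemma 3.1, $J$ has a finite composition series with subquotients $C(X_R)\otimes\mathbb K$, for $R\in\Delta^\circ$. So $J$ and its hereditary subalgebras are of type I, and they have finite nuclear dimension by the permanence properties in [WZ, §2].

For $x\in\mathbb T^R$, let $\rho_{R,x}$ be the representation of $A_n\otimes\mathbb K$ on $\ell^2(\mathbb N)^{\otimes R^c}\otimes\ell^2(\mathbb N)$ obtained by evaluating the symbols in the coordinates $R$ at $x$. Up to unitary equivalence it depends only on the image of $x$ in $X_R$. The irreducible representations of $J$ are the restrictions of the $\rho_{R,x}$ with $R\in\Delta^\circ$.

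Let $b\in I_+$ have full image. This means that $\rho_{S,y}(b)\ne0$ for every facet $S$ and every $y\in\mathbb T^S$. Given $R\in\Delta^\circ$ and $x\in\mathbb T^R$, choose a facet $S\supsetneq R$ and an extension $y$ of $x$. Then $\rho_{S,y}$ factors through $\rho_{R,x}$ by a map that kills the compact operators. Hence $\rho_{R,x}(b)$ is not compact, and in particular has infinite rank.

It follows that $\overline{bJb}$ is full in $J$. Its irreducible representations act on the closed ranges of the operators $\rho_{R,x}(b)$, so it has no nonzero finite-dimensional representation.

A type I algebra with this property has no nonzero unital quotient, because a simple unital type I algebra is a matrix algebra. It has no nonzero bounded trace either. Indeed, the GNS representation of such a trace would generate a finite type I von Neumann algebra, and a homogeneous summand would give a nonzero finite-dimensional representation. Robert's theorem now gives (L).

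Finally, the projection $p=\bigoplus_Sf_S$, summed over the facets, has full image in $\bar I$. By (L) it is full in $I$. So $I\cong pIp\otimes\mathbb K$ by [Br], and $I$ has an approximate unit of projections. If $J\neq0$, the same argument applied to $\Delta^\circ$ gives one for $J$. ∎

## 4. K-theory of the ideals

Let $\iota_i$ be the contraction of $\Lambda^*\mathbb Z^S$ with the $i$-th coordinate functional. It maps $\Lambda^jM_S$ to $\Lambda^{j-1}M_{S\setminus\{i\}}$.

**Lemma 4.1.** *Let $d=\dim S$. For $k\le d$, the homology of $(Q_k(\langle S\rangle),Q_k(\partial S))$ is $\Lambda^{d-k}M_S$, concentrated in degree $d-k$. Consequently*
$$G_*(\langle S\rangle,\partial S)=\Lambda^*M_S,\qquad G_*(\Delta,\Delta^\circ)=\bigoplus_{S\text{ facet}}\Lambda^*M_S.$$
*In the notation of Lemma 3.1(2), the boundary map from $G_*(\langle S\rangle,\partial S)$ to $G_{*+1}(\partial S,\Gamma)=G_{*+1}(\langle R\rangle,\partial R)$ is $-\iota_i$.*

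*Proof.* The relative cells are the cubes $(0,1)^W\times\{1\}^{S\setminus W}\times\{0\}^{S^c}$ with $W\subseteq S$ and $|W|\le d-k$. Identify such a cell with $\bigwedge_{i\in W}e_i$. In its cellular boundary, the face $w_i=1$ contributes $\iota_i$. The face $w_i=0$ contributes $-\iota_i$ and has support $S\setminus\{i\}$.

The relative chain complex is therefore $\Lambda^{\le d-k}\mathbb Z^S$ with differential $\sum_i\iota_i$. The untruncated Koszul complex is exact, and its cycles in degree $j$ are $\Lambda^jM_S$. This gives the homology and the boundary map.

For $k>d$ the spaces are empty. Fix a Bott generator. For pairs with homology in a single degree, the Atiyah–Hirzebruch spectral sequence identifies K-homology with homology, compatibly with boundary maps. Excision gives the remaining identifications. ∎

**Theorem 4.2.** *There are isomorphisms $\Psi:G_*(\Delta,\Gamma)\to K_*(I_\Delta/I_\Gamma)$, natural in the pair, which commute with boundary maps up to a sign depending only on the degree. For the pair $(\langle S\rangle,\partial S)$, the map $\Psi:\Lambda^*M_S\to K^*(X_S)$ is $\operatorname{ch}^{-1}$.*

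*Proof.* **Step 1: passage to $\mathbb{CP}^n$.** Let $\mathbb D$ be the open unit disc. The algebras $\mathcal T$ and $C(\overline{\mathbb D})$ are discs. So is the unitised cone
$$\mathcal C=\{f\in C([0,1],\mathcal T):f(0)\in\mathbb C1\},$$
with symbol $f\mapsto\sigma(f(1))$. There are equivariant homomorphisms
$$\mathcal T\longleftarrow\mathcal C\longrightarrow C(\overline{\mathbb D})$$
that commute with the symbol maps. They send $f$ to $f(1)$ and to the function $tz\mapsto\sigma(f(t))(z)$, respectively.

Both maps preserve $\partial[z]$, so they induce K-isomorphisms on the kernels $B_0$. By the Künneth theorem they induce K-isomorphisms on the subquotients in Lemma 3.1(1). By the five lemma they do so on every $I_\Delta(B)/I_\Gamma(B)$.

The algebra $A(C(\overline{\mathbb D}))$ consists of the continuous functions on $\{z\in\mathbb C^N:\max|z_i|=1\}/\mathbb T=\mathbb{CP}^n$. Its ideal indexed by $\Delta$ is $C_0(U_\Delta)$, where
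$$U_\Delta=\big\{[z]:\ \{i:|z_i|=\max_l|z_l|\}\in\Delta\big\}.$$
Thus $K_*(I_\Delta/I_\Gamma)\cong K^*_c(U_\Delta\setminus U_\Gamma)$, compatibly with all six-term sequences.

For $d=\dim S$, the stratum $U_{\langle S\rangle}\setminus U_{\partial S}$ is $X_S\times\mathbb D^{S^c}$. On this stratum the isomorphism is
$$K^*(X_S)\ni a\longmapsto a\times\beta^{\times(n-d)},\tag{4.1}$$
where $\beta$ is a fixed generator of $K^0_c(\mathbb D)$.

**Step 2: duality.** The closed complex manifold $\mathbb{CP}^n$ is K-oriented. Alexander–Poincaré duality [Ad, Part III, §10] gives isomorphisms
$$K_c^*(U_\Delta\setminus U_\Gamma)\cong K_*(U_\Delta,U_\Gamma).$$
They are natural for pairs of open sets and commute with boundary maps up to a sign depending only on the degree.

**Step 3: the cubical model.** Regard $\mathbb{CP}^k$ as the projective space of complex polynomials $f$ in one variable of degree at most $k$. Define
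$$\varphi_k:Q_k(\Delta)\times\mathbb{CP}^k\to U_\Delta,\qquad(w,[f])\mapsto[w_0f(0):w_1f(1):\dots:w_nf(n)].$$
This is well defined: at least $k+1$ of the $w_i$ are nonzero, $f$ has at most $k$ zeros, and the nonzero coordinates of the image form a member of $\Delta$. Using K-homology fundamental classes, put
$$\Phi:G_*(\Delta,\Gamma)\to K_*(U_\Delta,U_\Gamma),\qquad (a_k)_k\mapsto\sum_k\varphi_{k*}\big(a_k\times[\mathbb{CP}^k]\big).$$
This map is natural and commutes with boundary maps. We show that it is an isomorphism.

First let $\Delta=\langle S\rangle$ and $\Gamma=\emptyset$. The space $Q_k(\langle S\rangle)$ is empty for $k>d$. For $k\le d$ it is star-shaped about the indicator vector $1_S$. Scaling the coordinates outside $S$ to zero is a deformation retraction of $U_{\langle S\rangle}$ onto the coordinate subspace $P_S\cong\mathbb{CP}^d$. The maps $\varphi_k(1_S,\cdot)$ are linear embeddings into $P_S$. The fundamental classes of linear subspaces of dimensions $0,\dots,d$ form a basis of $K_0(\mathbb{CP}^d)$, and $K_1(\mathbb{CP}^d)=0$. So $\Phi$ is an isomorphism in this case.

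Any other nonempty complex is a union of two proper subcomplexes. Both $\Delta\mapsto Q_k(\Delta)$ and $\Delta\mapsto U_\Delta$ preserve unions and intersections. Mayer–Vietoris and induction on $|\Delta|$ prove the claim for $\Gamma=\emptyset$. The five lemma proves it for pairs.

Let $\Psi$ be the composite of $\Phi$ with the inverses of the isomorphisms in Steps 1 and 2. It remains to compute, and normalise, the automorphisms $\theta_S=\operatorname{ch}\circ\Psi$ of $\Lambda^*M_S$.

**Step 4: the component in $\Lambda^0$.** Fix $x\in X_S\subset P_S$. The set $F=\{x\}\times\mathbb D^{S^c}$ is the fibre over $x$ of the retraction $U_{\langle S\rangle}\to P_S$. By (4.1), the rank of a class in $K^0(X_S)$ is read off by restriction to $F$. Under duality this restriction becomes
$$K_0(U_{\langle S\rangle},U_{\partial S})\to K_0(U_{\langle S\rangle},U_{\langle S\rangle}\setminus F)\cong K_0(P_S,P_S\setminus\{x\})\cong\mathbb Z,$$
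up to a sign, where the last map uses the complex orientation. The sign depends only on $n$ and $d$, because coordinate permutations are holomorphic and $\beta$ has even degree.

The complex $Q_k(\langle S\rangle)\times\mathbb{CP}^k$ has dimension $d+k$, and the pair $(P_S,P_S\setminus\{x\})$ is $(2d-1)$-connected. Hence the summands with $k<d$ give classes of rank zero. For $k=d$, the space $Q_d(\langle S\rangle)$ is a point and $\varphi_d$ is a linear isomorphism onto $P_S$. So the generator of this summand maps to $1\in\mathbb Z$.

Multiply $\Psi$ on the $k$-th summand by a suitable sign depending only on $k$. Then, for every $S$,
$$\theta_S(\omega)\text{ and }\omega\text{ have the same component in }\Lambda^0.\tag{4.2}$$

**Step 5: the other components.** Let $i\in S$ with $i\neq\min S$, and let $R=S\setminus\{i\}$. By Lemma 3.1(2), the boundary map $K^*(X_S)\to K^{*+1}(X_R)$ is that of the Toeplitz extension tensored with $C(X_R)$. It kills classes pulled back from $X_R$ and sends $[z_i]\times a$ to $\pm a$. Under $\operatorname{ch}$ it is therefore $\pm\iota_i$, with a sign depending only on parity.

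Comparing with Lemma 4.1, we obtain signs $c_j$, depending only on $j\bmod2$, such that
$$\iota_i\theta_S(\omega)=c_j\,\theta_R(\iota_i\omega)\qquad(\omega\in\Lambda^jM_S).$$

We claim that $\theta_S$ acts on $\Lambda^jM_S$ as the scalar $c_1\cdots c_j$. For $|S|=1$ this is (4.2). In general, by induction on $|S|$, the difference $\theta_S(\omega)-c_1\cdots c_j\,\omega$ is killed by every $\iota_i$ with $i\ne\min S$. These coordinate functionals form a basis of the dual of $M_S$, so the difference lies in $\Lambda^0$. It vanishes by (4.2).

Finally, $c_1\cdots c_j=c_1^{\,j}(c_1c_2)^{\lfloor j/2\rfloor}$. Consider two natural automorphisms of $G_0\oplus G_1$: multiplication by $-1$ in odd degree, and the complex conjugation operation of K-homology. They act on $\Lambda^jM_S$ by $(-1)^j$ and $(-1)^{\lfloor j/2\rfloor}$ respectively, the latter because conjugation negates the Bott generator. Both commute with boundary maps up to a sign depending only on the degree. Precomposing $\Psi$ with them as needed makes every $\theta_S$ the identity. ∎

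From now on we identify $K_*(I_\Delta)$ with $G_*(\Delta)$.

## 5. The classification and the positive cone

**Proof of Theorem A.** Let $(I,J)$ be as in Proposition 3.2. By Lemma 3.1, $\bar I=\bigoplus_SC(X_S)\otimes\mathbb K$, summed over the facets. Each $X_S$ is connected. Hence a projection over $A_n$ has support $\Delta$ exactly when it lies in $I$ and has full image in $\bar I$. Projections of $I$ are equivalent in $A_n\otimes\mathbb K$ if and only if they are equivalent in $I$.

The classes of full projections $e\in\bar I$ are the isomorphism classes of families $E$ of nonzero bundles. The $K_1$-classes of the unitaries of $e\bar Ie$ form $\mathfrak a(E)$. By Theorem 4.2, the boundary maps of the extension are $\pm\partial_\Delta$. Both assertions now follow from Proposition 2.2. ∎

A projection $p$ with support $\Delta$ has a class $\xi(p)\in K_0(I_\Delta)=G_0(\Delta)$. Under direct sums these invariants add by the rule
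$$(\Delta,\xi)+(\Delta',\xi')=(\Delta\cup\Delta',\ \xi+\xi'),\tag{5.1}$$
where $\xi$ and $\xi'$ are pushed forward to $G_0(\Delta\cup\Delta')$.

For $\xi\in G_0(\Delta)$ and a facet $S$, let $\xi_S\in\Lambda^{\rm ev}M_S$ be the $S$-component of its image in $G_0(\Delta,\Delta^\circ)$. Let $r_S(\xi)$ be the $\Lambda^0$-component of $\xi_S$. Equivalently, $r_S(\xi)$ is the coefficient of $\xi$ at the isolated point $1_S$ of $Q_{\dim S}(\Delta)$. By Theorem 4.2, $\xi(p)_S=\operatorname{ch}E_S(p)$.

**Corollary 5.1.** *Suppose that $\xi\in G_0(\Delta)$ satisfies $r_S(\xi)\ge\max(1,\tfrac12\dim S)$ for every facet $S$. Then there is exactly one class of projections $p$ with support $\Delta$ and $\xi(p)=\xi$.*

*Proof.* The fibre $U/U(r)$ of $BU(r)\to BU$ is $2r$-connected. So on a connected finite complex of dimension at most $2r$, every K-class of rank $r$ is represented by a unique bundle, and the automorphisms of that bundle represent all of $K^1$.

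Thus there is a unique family $E$ with $\operatorname{ch}E_S=\xi_S$, and $\mathfrak a(E)=G_1(\Delta,\Delta^\circ)$. By exactness, $\partial_\Delta\operatorname{ch}E=0$, and the group in Theorem A(2) is the kernel of $G_0(\Delta)\to G_0(\Delta,\Delta^\circ)$. By Proposition 2.2(2), the map $p\mapsto\xi(p)$ is equivariant for this group. It is therefore a bijection from the classes with invariants $(\Delta,E)$ onto the coset containing $\xi$. ∎

**Proof of Theorem C.** Each $Q_k(\langle N\rangle)$ is contractible, so $K_0(A_n)=G_0(\langle N\rangle)=\mathbb Z^{n+1}$, with coordinates indexed by $k=0,\dots,n$.

Let $p\neq0$ have support $\Delta$ of dimension $d$. Then $Q_k(\Delta)$ is empty for $k>d$, and $Q_d(\Delta)$ consists of the points $1_S$ with $S\in\Delta$ and $\dim S=d$. Hence the coordinates of $[p]$ above $d$ vanish, and its $d$-th coordinate is
$$\sum_{S\in\Delta,\ \dim S=d}\operatorname{rank}E_S(p)>0.$$

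Conversely, let $\dim S=d$, so that $G_0(\langle S\rangle)=\mathbb Z^{d+1}\times0$. Let $\xi$ in this group have $d$-th coordinate $r>0$. Then $\xi-r[f_S]\in\mathbb Z^d\times0$. This element comes from $G_0(\partial S)$, because $Q_k(\partial S)\ne\emptyset$ for $k<d$. Acting on $f_S^{\oplus r}$ by a preimage gives a projection of class $\xi$.

Finally, the last nonzero coordinate of $[f_{\{0,\dots,d\}}]$ is the $d$-th, and it equals $1$. So these classes form a basis, and the change of basis preserves last nonzero coordinates. ∎

**Example 5.2.** Let $n=3$ and $\Delta=\partial N$. The data $E$ are four bundles on 2-tori. Their first Chern classes lie in $\Lambda^2M_S=H_2(|\langle S\rangle|,|\partial S|)$, and so form a simplicial 2-chain on the boundary of the tetrahedron. Theorem A(1) says that $E$ comes from a module exactly when this chain is a cycle. The four positive ranks are arbitrary.

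**Remark 5.3.** Every nonzero bundle $E$ on $\mathbb T^{n-1}$ occurs in Theorem A. Take $\Delta=\partial N$ and $S=N\setminus\{n\}$. The contraction $\iota_n:\Lambda^{\rm odd}M_N\to\Lambda^{\rm ev}M_S$ is onto, so Lemma 4.1 gives $\xi\in G_0(\Delta)$ with $\xi_S=\operatorname{ch}E$. Add large multiples of $[f_R]$ for the other facets $R$. Then every component of $\xi$ is the Chern character of a nonzero bundle, and the condition in Theorem A(1) holds by exactness.

## 6. Proof of Theorem B

Let $D$ be one of $A_n$, $\mathcal T^{\otimes n}$ and $C(S_H^{2n+1})$. Let $\sigma:D\to C(X)$ be its total symbol map, where $X$ is $\mathbb T^n$, $\mathbb T^n$ and $\mathbb T^{n+1}$ respectively. Put $J=\ker\sigma$.

The pair $(D\otimes\mathbb K,J\otimes\mathbb K)$ is large. For $A_n$ this is Proposition 3.2 with $\Delta=\langle N\rangle$. The other two cases follow by passing to quotients, through $\pi_{\{0\}}:A_m\to\mathcal T^{\otimes m}$ and $\mathcal T^{\otimes(n+1)}\to C(S_H^{2n+1})$.

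If $D=A_n$, put $D'=\mathcal T^{\otimes n}$ and $\rho=\pi_{\{0\}}$. Otherwise put $D'=D$ and $\rho=\mathrm{id}$. In each case $\rho:D\to D'$ commutes with the symbol maps, and
$$K_0(D')=\mathbb Z[1],\qquad \sigma_*:K_1(D')\to K^1(X)\text{ is zero}.\tag{6.1}$$
For $\mathcal T^{\otimes n}$ this follows from the Künneth theorem. For the sphere, $K_0=\mathbb Z[1]$ because $\mathbb K^{\otimes N}\to\mathcal T^{\otimes N}$ is zero in K-theory. Its symbol map factors through $C(\mathbb T)\otimes\mathcal T^{\otimes n}$ with the circle in any chosen position. Hence the image of $K_1$ lies in $\mathbb Z[z_0]\cap\mathbb Z[z_1]=0$.

By (6.1), the boundary maps $\partial$ for $D$ and $\partial'$ for $D'$ are both injective on $K^1(X)$.

**The invariant.** Since $U/U(r)$ is the homotopy fibre of $BU(r)\to BU$, the set $[X,U/U(r)]$ classifies pairs $(E,t)$ consisting of a rank $r$ bundle and a homotopy class of stable trivialisations. The group $K^1(X)$ acts by changing $t$. The orbits correspond to the stably trivial bundles $E$ of rank $r$, and the stabiliser of $(E,t)$ is $\mathfrak a(E)$.

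Let $p$ be a projection over $D$ of rank $r$. By (6.1), for large $l$ there is a partial isometry $w$ over $D'$ from $\rho(p)\oplus1_l$ to $1_{r+l}$. Put $t_p=\sigma(w)$ and
$$\tau(p)=(\sigma(p),t_p)\in[X,U/U(r)].$$
Two choices of $w$ differ stably by a unitary over $D'$, whose symbol is zero in $K^1(X)$. So $\tau$ is well defined on $V_r(D)$. It takes direct sums to Whitney sums.

**Bijectivity.** Fix $\xi\in K_0(D)$ of rank $r$, and let $V_\xi$ be the set of classes of projections with $[p]=\xi$. By (6.1), $\sigma_*\xi=r[1]$.

The kernel of $K_0(J)\to K_0(D)$ is $\partial K^1(X)\cong K^1(X)$. By Proposition 2.2 it acts on $V_\xi$, with orbits distinguished by the bundle $E=\sigma(p)$ and with stabilisers $\mathfrak a(E)$. Every stably trivial $E$ of rank $r$ occurs: lift it by Proposition 2.2(1), then correct the $K_0$-class of the lift by the action of $K_0(J)$.

Thus $\tau:V_\xi\to[X,U/U(r)]$ matches orbits, and corresponding stabilisers agree. It remains to check equivariance. Suppose $\delta(v;p,q)=\partial a$, and let $u=t_q(v\oplus1_l)t_p^*$. Since $t_p$ and $t_q$ lift to equivalences over $D'$, additivity and naturality of $\delta$ give
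$$\partial'[u]=\rho_*\delta(v;p,q)=\partial'a.$$
So $[u]=a$. The bundle isomorphism $v$ identifies $\tau(p)$ with $(\sigma(q),u^*t_q)$. Hence $\tau(a\cdot q)=(-a)\cdot\tau(q)$, and $\tau$ is bijective on $V_\xi$.

The classes $\xi$ of rank $r$ form $\mathbb Z^n\times\{r\}$ when $D=A_n$, and a single point in the other two cases. This gives the three bijections.

**Counting.** If $m\le2r$, then $[\mathbb T^m,U/U(r)]$ is a point, because $U/U(r)$ is $2r$-connected.

In general, the orbit of the trivial bundle is $\Lambda^{\rm odd}\mathbb Z^m/\mathfrak a(\mathbb C^r)$. The component of degree $2r+1$ of the odd Chern character is a rational multiple of the cohomology suspension of the Chern class $c_{r+1}$. It therefore vanishes on $U(r)$. So this orbit surjects onto $\Lambda^{2r+1}\mathbb Z^m$, which is infinite when $m>2r$.

For $r=1$, a stably trivial line bundle is trivial, and $\mathfrak a(\mathbb C)=\Lambda^1\mathbb Z^m$. Hence
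$$[\mathbb T^m,U/U(1)]\cong\Lambda^3\mathbb Z^m\oplus\Lambda^5\mathbb Z^m\oplus\cdots\cong\mathbb Z^{2^{m-1}-m}.\qquad∎$$

## 7. Explicit lists in low dimensions

Let $\Delta$ be a nonempty complex of dimension at most 2, with $f(\Delta)$ facets. Let $g(\Delta)$ be the sum of the following three numbers:

- the number of connected components of $\Delta$ that contain an edge;
- the number of classes of triangles, under the equivalence relation generated by sharing an edge;
- the second Betti number of $\Delta$.

**Corollary 7.1.** *For any $n$ and any such $\Delta$, the invariant $\xi$ identifies the classes of modules over $A_n$ with support $\Delta$ with*
$$\{\xi\in G_0(\Delta):r_S(\xi)>0\text{ for all facets }S\}\ \cong\ \mathbb Z_{>0}^{\,f(\Delta)}\times\mathbb Z^{g(\Delta)}.$$

*Proof.* Corollary 5.1 applies to all positive ranks, since $\dim S\le2$. The space $Q_0(\Delta)$ is homeomorphic to $|\Delta|$ by $w\mapsto w/\sum w_i$. The space $Q_1(\Delta)$ is a graph, $Q_2(\Delta)$ is finite, and the others are empty. So
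$$G_0(\Delta)\cong H_0(Q_0(\Delta))\oplus H_0(Q_1(\Delta))\oplus H_0(Q_2(\Delta))\oplus H_2(|\Delta|).$$
The one-point components of the $Q_k(\Delta)$ correspond to the facets and carry the coordinates $r_S$. The other components are counted by the first two terms of $g(\Delta)$. ∎

**The line.** For $n=1$ we recover Sheu's theorem: $V(A_1)=\mathbb Z_{\ge0}^2\sqcup(\mathbb Z_{>0}\times\mathbb Z)$.

**The plane.** The nonzero elements of $V(A_2)$ are listed below, and their addition is given by (5.1).

| Support | Number of such supports | Modules with each support |
|---|---|---|
| $j$ isolated vertices, $j=1,2,3$ | $\binom3j$ | $\mathbb Z_{>0}^j$ |
| union of $j$ edges, $j=1,2,3$ | $\binom3j$ | $\mathbb Z_{>0}^j\times\mathbb Z$ |
| an edge and the opposite vertex | $3$ | $\mathbb Z_{>0}^2\times\mathbb Z$ |
| the full triangle | $1$ | $\mathbb Z_{>0}\times\mathbb Z^2$ |

**Dimension three.** For $n=3$, Corollary 7.1 lists all nonzero modules of rank zero. Theorem B gives $V_r(A_3)\cong\mathbb Z^3$ for $r\ge2$, and $V_1(A_3)\cong\mathbb Z^3\times\mathbb Z$. The last factor is invisible to $K_0$, so $n=3$ is the first dimension in which cancellation fails in positive rank.
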